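\documentclass[11pt,a4paper]{article}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmno}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\tG}{\tilde\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\arsinh}{arsinh}

\title{A Serre-Swan theorem for arbitrary modules via laminar fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The singular Serre-Swan theorem of Garmendia, Miyamoto and Ryvkin realizes the locally finitely generated, fiber-determined sheaves of modules on a manifold $M$ as sections of singular vector bundles. We remove both restrictions. We introduce laminar fibrations, which are assembled from leaf spaces of singular foliations, and prove that the laminar bundles of vector spaces satisfying Hadamard's lemma form a category equivalent to that of all sheaves of $C^\infty_M$-modules. For compact $M$, this realizes every $C^\infty(M)$-module, invisible elements included. The equivalence respects tensor products and pullbacks. In finite type Hadamard's lemma is automatic, while in general no condition on the underlying fibration can replace it. We also obtain a version within diffeology, which covers all fiber-determined sheaves.
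\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Given a morphism $r\colon W\to V$ of vector bundles of constant rank, the module $\Gamma(V)/r_*\Gamma(W)$ consists of the sections of the vector bundle $V/r(W)$. When the rank varies, the quotient space retains only part of this module. On the trivial line bundle over $\R$, multiplication by $x$ and multiplication by $x^2$ have the same image, although their cokernel modules differ. The class of $x$ in $C^\infty(\R)/(x^2)$ is \emph{invisible}: it is nonzero, yet it vanishes in every fiber. Such elements occur naturally. The example just given is the normal module of the singular foliation generated by $x^2\partial_x$.

Garmendia, Miyamoto and Ryvkin \cite{GMR} found the singular bundles that account for the visible part of a finitely generated module. These are the \emph{VB-tepui}, diffeological bundles of vector spaces whose underlying fibrations have minimal charts. Their main theorem is an equivalence of categories
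\begin{equation}\label{eq:GMR}
\Gamma\colon\{\text{VB-tepui over }M\}\to\{\text{finite type, global, fiber-determined }C^\infty(M)\text{-modules}\}.
\end{equation}
Here \emph{global} means that the module consists of the global sections of a sheaf of $C^\infty_M$-modules, and \emph{fiber-determined} means that it has no nonzero invisible elements. They also show that this functor does not respect tensor products or base change.

In this article we remove the conditions ``finite type'' and ``fiber-determined''. Sections of a diffeological bundle are determined by their values, so invisible elements force us to allow \emph{smooth sets}, that is, sheaves on the category of manifolds. We call a fibration of smooth sets \emph{laminar} if, roughly speaking, its plots extend to families submersive over $M$, and two plots can only be identified by sliding along the leaves of a singular foliation (Definition \ref{def:laminar}). Like the tepui axioms, this condition makes no reference to a linear structure. We call a bundle of vector spaces \emph{Hadamard} if a plot that vanishes at $t=0$ is divisible by the parameter $t$ (Definition \ref{def:hadamard}).

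\begin{thmno}[Theorem \ref{thm:main}]
For any manifold $M$, the global section functor
\[
\Gamma\colon\{\text{laminar Hadamard bundles over }M\}\to\{\text{global }C^\infty(M)\text{-modules}\}
\]
is an equivalence of categories. If $M$ is compact, the target contains all $C^\infty(M)$-modules.
\end{thmno}

The remaining hypothesis is necessary, because the sections of any bundle form a sheaf. We also prove the following.
\begin{itemize}
\item The laminar bundles with minimal charts correspond exactly to the finite type global modules, and they are automatically Hadamard (Theorem \ref{thm:finite}). So ``fiber-determined'' can be deleted from \eqref{eq:GMR} using only axioms on the underlying fibration.
\item The diffeological Hadamard bundles that satisfy a weak form of laminarity correspond exactly to the global fiber-determined modules (Theorem \ref{thm:diffeological}). So ``finite type'' can be deleted from \eqref{eq:GMR} without leaving diffeology. The equivalence \eqref{eq:GMR} is the finite type part of this result.
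\item In infinite type, the Hadamard condition cannot be replaced by any property of the underlying fibration (Theorem \ref{thm:sharp}).
\item The main equivalence is monoidal and commutes with pullback along all smooth maps (Proposition \ref{prop:tensor}). As a result, algebroids pull back along every map transverse to the anchor (Corollary \ref{cor:algebroid}).
\end{itemize}

Several ingredients come from earlier work. Turning a sheaf of modules into a bundle by pulling it back along all plots is a standard change of site, familiar from algebraic geometry, and its full faithfulness is formal. The diffeological space underlying this bundle is the fiberspace of Garmendia and Villatoro \cite{GV}. Our contribution is the intrinsic description of the bundles that arise, which is a linearization theorem. Laminarity is a relative version, up to leafwise homotopy, of the notion of a filtered diffeological space due to Christensen and Wu \cite{CW}. The idea of recovering a bundle by differentiating its homotheties at zero goes back to Grabowski and Rotkiewicz \cite{GR}. Arbitrary modules have also been given contravariant geometric models: as $C^\infty$-rings of functions on a dual bundle by Lerman and Louis \cite{LL}, and, over schemes, as differential bundles by Cruttwell and Lemay \cite{CL}. Finally, \cite{GMR} mentions work in progress of Villatoro on sheaves of modules and diffeological bundles. We have not seen that work, and it may overlap with Theorem \ref{thm:diffeological}.

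\subsection*{Overview}
Section \ref{sec:fibrations} introduces laminar fibrations and Hadamard bundles, and checks that the bundles built from modules are of this kind. Section \ref{sec:serre-swan} proves the converse, deduces the three equivalences, and shows that the Hadamard condition is needed. Section \ref{sec:pullbacks} treats tensor products, base change and algebroids.

\section{Laminar fibrations as smooth sets}\label{sec:fibrations}

\subsection{Preliminaries on smooth sets and modules}

Manifolds are Hausdorff and second-countable. A \emph{smooth set} $X$ is a sheaf of sets on the category of manifolds, with respect to open covers. A \emph{plot} is a morphism $W\to X$ from a manifold, and a \emph{point} is a plot whose domain is a point. Diffeological spaces are the smooth sets whose plots are determined by their values on points. The \emph{concretization} $\kappa X$ has the same points as $X$, and its plots are the maps that locally come from plots of $X$. Every morphism from $X$ to a diffeological space factors uniquely through $\kappa X$.

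We write $(W,w)\to X$ for a germ of a plot at $w$. We often display the variables of a plot, writing for instance $c(w,0)$ for the composite of $c\colon W\times\R\to X$ with $w\mapsto(w,0)$. \emph{Equations between such expressions are equations between plots, or their germs, and not merely between their values.}

A \emph{fibration} over $M$ is any morphism $\varphi\colon X\to M$. A plot $c$ lies \emph{over} $\varphi c$, and it is \emph{fibered} if $\varphi c$ is a submersion. A \emph{bundle of vector spaces} $E\to M$, or simply a \emph{bundle}, is a vector space object over $M$. Thus the plots over each $b\colon W\to M$ form a $C^\infty(W)$-module $E(b)$, compatibly with precomposition. Morphisms of bundles are linear and cover the identity. The local sections of $E$ form a sheaf of $C^\infty_M$-modules $\tG(E)$, and $\Gamma(E)\coloneqq\tG(E)(M)$.

Taking global sections is an equivalence from sheaves of $C^\infty_M$-modules onto a full subcategory of $C^\infty(M)$-modules, with inverse given by localization \cite[Theorem 3.11]{NS}. As in \cite{GMR}, we call the modules in this subcategory \emph{global}. The global sections of the localization of a module form its \emph{global hull}, and a module has \emph{finite type} if its localization is locally finitely generated. If $M$ is compact, a finite partition of unity shows that every module maps bijectively to its global hull.

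Let $I_m$ be the ideal of functions vanishing at $m$. A module $Q$ is \emph{fiber-determined} if $\bigcap_m I_mQ=0$. For a sheaf $\Q$ with stalks $\Q_m$, multiplication by bump functions shows that $\Q(M)/I_m\Q(M)=\Q_m/I_m\Q_m$.

\subsection{Laminar fibrations and their properties}

Our use of singular foliations is local. So a \emph{singular foliation} on a manifold $U$ will mean a module $\F$ of vector fields that is closed under brackets and has finitely many generators $Y_1,\dots,Y_k$. A \emph{leafwise homotopy} is a smooth map $h\colon W\times[0,1]\to U$ such that
\begin{equation}\label{eq:homotopy}
\partial_\tau h=\sum_i a_i\,(Y_i\circ h)\qquad\text{for some }a_i\in C^\infty(W\times[0,1]).
\end{equation}
Such homotopies can be reversed and, after reparametrization, concatenated. A plot $p\colon U\to X$ is \emph{$\F$-basic} if $ph_0=ph_1$ for all leafwise homotopies $h$. In that case $p$ is invariant under the flows of the $Y_i$, so these vector fields are tangent to the fibers of $\varphi p$.

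\begin{defn}\label{def:laminar}
A fibration $\varphi\colon X\to M$ is \emph{laminar} if it satisfies the following two conditions.
\begin{itemize}
\item[(L1)] Every germ of a plot factors through a fibered plot.
\item[(L2)] Let $p\colon(U,u)\to X$ be fibered, and let $f,g\colon(W,w)\to(U,u)$ satisfy $pf=pg$. Then there are a singular foliation $\F$ on a manifold $U'$, a fibered $\F$-basic plot $p'\colon U'\to X$, and a germ $j\colon(U,u)\to U'$ with $p'j=p$, such that $jf$ and $jg$ are leafwise homotopic near $w$.
\end{itemize}
It is \emph{weakly laminar} if it satisfies (L1), satisfies (L2) whenever $\varphi pf$ is constant, and has the following property.
\begin{itemize}
\item[(L3)] Let $p\colon(U,u)\to X$ be fibered over $\psi$, and let $Z$ be a submanifold through $u$ on which $\psi$ is a submersion. Suppose that $p|_Z=\sigma\psi|_Z$ for a local section $\sigma$ of $X$. Then $p=p'j$ for a fibered plot $p'\colon U'\to X$ and a germ $j$ such that $j|_Z=z\psi|_Z$ for a local section $z$ of $U'\to M$.
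\end{itemize}
\end{defn}

\begin{ex}\label{ex:leafspace}
Let $U\to M$ be a submersion, and let $\F$ be a singular foliation tangent to its fibers. The \emph{leaf space} $U/\F$ is the sheafification of $W\mapsto C^\infty(W,U)/(\text{leafwise homotopy})$. It is laminar: every plot lifts locally to $U$, and we can take $U'=U$ in (L2). In particular, submersions are laminar.
\end{ex}

We need two standard facts about leafwise homotopies. The second expresses the invariance of a singular foliation under its own flows (cf.\ \cite{AS,GV}).

\begin{lem}\label{lem:transport}
Let $\F$ be a singular foliation on $U$, with generators $Y_i$.
\begin{enumerate}[(a)]
\item Let $f\colon(W,w)\to U$ be a germ and $Z\subseteq W$ a submanifold through $w$. Near $w$, any leafwise homotopy starting at $f|_Z$ extends to one starting at $f$.
\item Let $h$ be a leafwise homotopy of maps defined near $(w_0,0)\in W\times\R$, with coordinates $(w,s)$. If $\partial_sh_0(w,0)=0$, then $\partial_sh_1(w,0)=\sum_i\beta_i(w)Y_i(h_1(w,0))$ for smooth functions $\beta_i$.
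\end{enumerate}
\end{lem}

\begin{proof}
For (a), extend the coefficients $a_i$ from $Z$ to a neighbourhood of $w$, and solve \eqref{eq:homotopy} with initial value $f$. The solution exists on $[0,1]$ at $w$, and hence near $w$.

For (b), write $[Y_i,Y_j]=\sum_lc_{ij}^lY_l$, and evaluate everything at $s=0$. In local coordinates on $U$, the vector $\xi\coloneqq\partial_sh$ solves the linear equation
\[
\partial_\tau\xi=\sum_ia_i\,DY_i(h)\,\xi+\sum_i(\partial_sa_i)\,Y_i(h),\qquad \xi|_{\tau=0}=0.
\]
Define $\beta_l(w,\tau)$ by the linear system $\partial_\tau\beta_l+\sum_{i,j}a_i\beta_jc_{ij}^l(h)=\partial_sa_l$ with $\beta_l(w,0)=0$. Since $DY_j\,Y_i=DY_i\,Y_j+[Y_i,Y_j]$, the vector $\sum_l\beta_lY_l(h)$ solves the same equation as $\xi$. Hence the two agree on $[0,1]$.
\end{proof}

\begin{cor}\label{cor:weak}
Laminar fibrations are weakly laminar.
\end{cor}

\begin{proof}
In the situation of (L3), choose a local section $z_0$ of $\psi|_Z$ through $u$. Apply (L2) to the inclusion of $Z$ and to $z_0\psi|_Z$. This gives $p=p'j_0$ and a leafwise homotopy from $j_0|_Z$ to $j_0z_0\psi|_Z$. Extend it to a homotopy $H$ starting at $j_0$, by Lemma \ref{lem:transport}(a). Then $j\coloneqq H_1$ and $z\coloneqq j_0z_0$ are as required.
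\end{proof}

The charts of \cite{GMR} make sense for smooth sets without change.

\begin{defn}
A fibered plot $p\colon U\to X$ is a \emph{chart} if, for each $u\in U$, every germ of a plot with value $p(u)$ lifts to a germ with value $u$. It is \emph{minimal} at $u$ if it is injective on the points of the fiber of $\varphi p$ through $u$. We say that $X$ \emph{has minimal charts} if each of its points is $p(u)$ for a chart $p$ that is minimal at $u$.
\end{defn}

In these terms, a \emph{VB-tepui} is a second-countable diffeological bundle with minimal charts, whose fibers are Hausdorff and second-countable, and whose projection is a local subduction.

\subsection{Hadamard bundles}

\begin{defn}\label{def:hadamard}
A bundle $E\to M$ is \emph{Hadamard} if the following holds. Let $c(w,t)$ be a germ at $(w_0,0)\in W\times\R$ of a plot lying over a map $b(w)$ that does not depend on $t$. If $c(w,0)=0$, then $c=t\,e$ for a germ of a plot $e(w,t)$ over $b(w)$.
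\end{defn}

Sections $s_1,\dots,s_n$ of $E$ over an open set $O$ define a fibered plot
\[
\ell\colon O\times\R^n\to E,\qquad \ell(x,v)\coloneqq\sum_iv_i\,s_i(x),
\]
which we call a \emph{linear plot}. We say that $E$ is \emph{generated by sections} if every germ of a plot factors through a linear plot.

\begin{lem}\label{lem:generated}
A bundle that is generated by sections is Hadamard and satisfies (L1) and (L3).
\end{lem}

\begin{proof}
Condition (L1) is clear. If $c=\ell(b(w),a(w,t))$ and $c(w,0)=0$, then $c=\ell(b(w),a(w,t)-a(w,0))$. This is divisible by $t$, by the classical Hadamard lemma.

For (L3), write $p=\ell(\psi,a)$. Choose a local retraction $r\colon U\to Z$ with $\psi r=\psi$, and a local section $z_0$ of $\psi|_Z$ through $u$. Set $a'\coloneqq a-a\circ r+a\circ z_0\circ\psi$. Since $pr=\sigma\psi=pz_0\psi$, we have $\ell(\psi,a')=p$. On $Z$ we have $a'=a\circ z_0\circ\psi$. So we can take $p'=\ell$ and $j=(\psi,a')$.
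\end{proof}

For a sheaf $\Q$ of $C^\infty_M$-modules, let $\E(\Q)$ be the bundle whose plots over $b\colon W\to M$ are the global sections of
\[
b^*\Q=C^\infty_W\otimes_{b^{-1}C^\infty_M}b^{-1}\Q.
\]
Its germs of plots at $w$, with $m=b(w)$, form the module $C^\infty_{W,w}\otimes_{C^\infty_{M,m}}\Q_m$. Its points over $m$ form $\Q_m/I_m\Q_m$. A morphism $\Q\to\tG(E)$ extends uniquely to a morphism $\E(\Q)\to E$, by the rule $\sum a_i\otimes s_i\mapsto\sum a_i\,(s_i\circ b)$. Thus
\begin{equation}\label{eq:adjunction}
\Hom(\E(\Q),E)=\Hom(\Q,\tG(E))\qquad\text{and}\qquad\tG(\E(\Q))=\Q.
\end{equation}

\begin{prop}\label{prop:easy}
The bundle $\E(\Q)$ is laminar and Hadamard. Its concretization $\kappa\E(\Q)$ is weakly laminar and Hadamard.
\end{prop}

\begin{proof}
Both bundles are generated by sections, so by Lemma \ref{lem:generated} only (L2) is in question.

Let $p,f,g$ be as in (L2) for $\E(\Q)$. Write $p=\ell(\psi,a)$, where $\ell$ is given by $s_1,\dots,s_n$, and put $b\coloneqq\psi f=\psi g$ and $m\coloneqq b(w)$. Then $\sum_i(a_if-a_ig)\otimes s_i=0$. Extend the $s_i$ to a generating family of $\Q_m$, and apply right exactness of the tensor product to the resulting presentation. After adding finitely many $s_i$, and padding $a$ with zeros, we find finitely many relations $k_r\in(C^\infty_{M,m})^n$, meaning $\sum_ik_r^is_i=0$, such that
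\[
af-ag=\sum_r\beta_r\,(k_r\circ b),\qquad \beta_r\in C^\infty_{W,w}.
\]
Let $O$ be a neighbourhood of $m$ on which these relations hold. The vector fields $\sum_ik_r^i(x)\,\partial_{v_i}$ commute, so they generate a singular foliation $\F$ on $O\times\R^n$. The two ends of a leafwise homotopy differ by a combination of the $k_r$ with smooth coefficients, so $\ell$ is $\F$-basic. With $j\coloneqq(\psi,a)$, the straight-line homotopy from $jg$ to $jf$ is leafwise. This proves (L2).

Now let $p,f,g$ be as in (L2) for $\kappa\E(\Q)$, with $b$ constant. Lift $p$ to a germ $\hat p$ in $\E(\Q)$. The germs $\hat pf$ and $\hat pg$ belong to $C^\infty_{W,w}\otimes_\R(\Q_m/I_m\Q_m)$, whose elements are determined by their values. Hence $\hat pf=\hat pg$, and the previous case applies.
\end{proof}

\begin{ex}
Let $\Q=C^\infty_\R/(x^k)$ with $k\geq1$. Then $\E(\Q)$ is the leaf space of the vector field $x^k\partial_v$ on $\R^2$, in the sense of Example \ref{ex:leafspace}. Different values of $k$ give different bundles. They all have the same concretization, namely the VB-tepui with fiber $\R$ at the origin and fiber $0$ elsewhere.
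\end{ex}

\section{A Serre-Swan theorem without finiteness}\label{sec:serre-swan}

\subsection{Differentiating plots}

Throughout this subsection, $E\to M$ is a Hadamard bundle that is either
\begin{enumerate}[(i)]
\item laminar, or
\item diffeological and weakly laminar.
\end{enumerate}
In both cases (L1) and (L3) hold, by Corollary \ref{cor:weak}. A plot of $E$ has no derivative a priori. Our aim is to show that division by $t$ provides one.

We call a germ $p\colon(M\times\R^N,(m,0))\to E$ over the projection \emph{centered} if $p(x,0)=0$. If a fibered plot $p$ satisfies $pz=0$ for a local section $z$ of $\varphi p$, then $p$ is centered in coordinates for which $z(x)=(x,0)$.

\begin{lem}\label{lem:center}
Let $q\colon(U,u_0)\to E$ be fibered over $\psi$. There are a centered plot $p$ and a germ $\alpha\colon(U\times\R,(u_0,0))\to\R^N$ such that
\[
y\,q(u)=p\bigl(\psi(u),\,y\,\alpha(u,y)\bigr).
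\]
\end{lem}

\begin{proof}
Apply (L3) to the fibered plot $(u,y)\mapsto y\,q(u)$, with $Z=U\times\{0\}$ and $\sigma=0$. We obtain $y\,q(u)=p(j(u,y))$ with $j(u,0)=z(\psi(u))$. Then $pz\psi=0$, and so $pz=0$ because $\psi$ has local sections. In coordinates for which $z(x)=(x,0)$, the $\R^N$-component of $j$ vanishes at $y=0$. It is therefore divisible by $y$.
\end{proof}

The next lemma is the key step. It says that a one-parameter subgroup with zero initial velocity is trivial.

\begin{lem}\label{lem:rigidity}
Let $d\colon(W,w_0)\to E$ be a germ of a plot. Suppose that $t\,d(w)=p(f(w,t))$ near $(w_0,0)$, where $p\colon U\to E$ is fibered and $\partial_tf(w,0)=0$. Then $d=0$.
\end{lem}

\begin{proof}
Assume (i). Consider the fibered plot $P(u,u')\coloneqq p(u)+p(u')$ on $U\times_MU$, and the germs at $(w_0,0,0)$
\[
F(w,t,s)\coloneqq\bigl(f(w,t+s),f(w,0)\bigr),\qquad G(w,t,s)\coloneqq\bigl(f(w,t),f(w,s)\bigr).
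\]
They agree at the base point, and $PF=(t+s)\,d=PG$. By (L2) we can write $P=p'j$, with $p'$ basic for a singular foliation $\F$, so that $jG$ and $jF$ are leafwise homotopic.

We have $\partial_s(jG)=0$ at $s=0$. By Lemma \ref{lem:transport}(b), with $(w,t)$ as the parameter, $\partial_s(jF)|_{s=0}$ is a smooth combination of the generators of $\F$. But this derivative is $\partial_tk$, where
\[
k(w,t)\coloneqq j\bigl(f(w,t),f(w,0)\bigr).
\]
So for small $\epsilon>0$, the map $(w,\tau)\mapsto k(w,\epsilon\tau)$ is a leafwise homotopy near $w_0$. It follows that $\epsilon\,d=p'k(\cdot,\epsilon)=p'k(\cdot,0)=0$.

In case (ii), run this argument with $W$ replaced by a single point $w$ near $w_0$. Then $PF$ lies over a constant map, so (L2) is available. We find that all values of $d$ near $w_0$ vanish. Since $E$ is diffeological, $d=0$.
\end{proof}

\begin{lem}\label{lem:cancel}
Let $e(w,t)$ be a germ at $(w_0,0)$ of a plot over $b(w)$. If $t\,e(w,t)=0$, then $e(w,0)=0$.
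\end{lem}

\begin{proof}
Put $d(w)\coloneqq e(w,0)$. Since $E$ is Hadamard, $e=d-t\,r$ for some plot $r(w,t)$, and so $t\,d=t^2r$. By (L1), $r=qg$ with $q$ fibered. Lemma \ref{lem:center} gives
\[
t\,d(w)=t^2\,q(g(w,t))=p\bigl(b(w),\,t^2\alpha(g(w,t),t^2)\bigr).
\]
The argument of $p$ has zero $t$-derivative at $t=0$, so Lemma \ref{lem:rigidity} applies.
\end{proof}

We can now attach partial derivatives to a centered plot, and they obey the chain rule.

\begin{lem}\label{lem:chain}
Let $p\colon(M\times\R^N,(m,0))\to E$ be centered. There are germs of sections $\sigma_1,\dots,\sigma_N$ at $m$ with the following property. If $d$ is a germ of a plot over $b\colon(W,w_0)\to(M,m)$, and
\[
t\,d(w)=p\bigl(b(w),\,t\,\beta(w,t)\bigr)
\]
near $(w_0,0)$ for a smooth $\R^N$-valued map $\beta$, then $d(w)=\sum_k\beta_k(w,0)\,\sigma_k(b(w))$.
\end{lem}

\begin{proof}
The plot $p(x,v_1,\dots,v_k,0,\dots,0)-p(x,v_1,\dots,v_{k-1},0,\dots,0)$ vanishes at $v_k=0$, so it is divisible by $v_k$. Summing over $k$ gives $p=\sum_kv_k\,e_k(x,v)$ for some plots $e_k$. Set $\sigma_k(x)\coloneqq e_k(x,0)$. The hypothesis reads
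\[
t\Bigl(d(w)-\sum_k\beta_k(w,t)\,e_k\bigl(b(w),t\beta(w,t)\bigr)\Bigr)=0,
\]
and we conclude by Lemma \ref{lem:cancel}.
\end{proof}

\begin{prop}\label{prop:linearization}
Let $\Q\coloneqq\tG(E)$. The natural morphism $\varepsilon\colon\E(\Q)\to E$ is surjective on germs of plots. In case (i) it is an isomorphism. In case (ii) it induces an isomorphism $\kappa\E(\Q)\cong E$.
\end{prop}

\begin{proof}
By (L1), it suffices to check surjectivity on a fibered germ $q$. Lemmas \ref{lem:center} and \ref{lem:chain} give $q(u)=\sum_k\alpha_k(u,0)\,\sigma_k(\psi(u))$, which is in the image of $\varepsilon$.

For injectivity, let $b\colon(W,w_0)\to(M,m)$ be a germ. In case (ii) we take $W$ to be a point. Suppose that
\[
\sum_{i=1}^na_i\,(s_i\circ b)=0\quad\text{in }E,\qquad\text{where }a_i\in C^\infty_{W,w_0}\text{ and }s_i\in\Q_m.
\]
We must show that $\sum_ia_i\otimes s_i=0$. Let $\ell$ be the linear plot of the $s_i$. The germs
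\[
f(w,y)\coloneqq(b(w),\,y\,a(w)),\qquad g(w,y)\coloneqq(b(w),0)
\]
at $(w_0,0)$ agree at the base point and satisfy $\ell f=0=\ell g$. By (L2), we can write $\ell=p'j$, with $p'$ basic for a singular foliation with generators $Y_r$, so that $jg$ and $jf$ are leafwise homotopic. Choose coordinates $M\times\R^N$ near $j(m,0)$ for which $j(x,0)=(x,0)$. Then $p'$ is centered, and we let $\sigma_k\in\Q_m$ be the sections from Lemma \ref{lem:chain}. Let $B(x)$ be the matrix of the derivative of $j$ along the fibers at $(x,0)$. Let $Y_r^k(x)$ be the components of the vertical vector $Y_r(x,0)$.

We have three identities. First, let $\mathbf e_i$ be the standard basis of $\R^n$. Applying Lemma \ref{lem:chain} to $t\,s_i(x)=p'(j(x,t\mathbf e_i))$ gives
\[
s_i=\sum_kB_{ki}\,\sigma_k\quad\text{in }\Q_m.
\]
Second, since $p'$ is basic, $p'(\exp(tY_r)(x,0))=0$. Applying Lemma \ref{lem:chain} with $d=0$ gives
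\[
\sum_kY_r^k\,\sigma_k=0\quad\text{in }\Q_m.
\]
Third, $jg$ does not depend on $y$. So Lemma \ref{lem:transport}(b) provides $\beta_r\in C^\infty_{W,w_0}$ with
\[
\sum_i(B_{ki}\circ b)\,a_i=\sum_r\beta_r\,(Y_r^k\circ b)\quad\text{for all }k.
\]
Combining the three, we obtain in $C^\infty_{W,w_0}\otimes_{C^\infty_{M,m}}\Q_m$ that
\[
\sum_ia_i\otimes s_i=\sum_k\Bigl(\sum_i(B_{ki}\circ b)\,a_i\Bigr)\otimes\sigma_k=\sum_r\beta_r\otimes\sum_kY_r^k\sigma_k=0.
\]
In case (i), $\varepsilon$ is thus bijective on germs of plots, and hence an isomorphism of sheaves. In case (ii), it is bijective on points and surjective on germs of plots, which says that $\kappa\E(\Q)\to E$ is a diffeomorphism.
\end{proof}

\subsection{A Serre-Swan theorem for arbitrary modules}

\begin{thm}\label{thm:main}
The functor $\Gamma$ is an equivalence from the category of laminar Hadamard bundles over $M$ to the category of global $C^\infty(M)$-modules. If $M$ is compact, it is an equivalence onto the category of all $C^\infty(M)$-modules.
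\end{thm}

\begin{proof}
By Proposition \ref{prop:easy}, the functor $\E$ takes values in laminar Hadamard bundles. We have $\tG\E\cong1$ by \eqref{eq:adjunction}, and $\E\tG\cong1$ on these bundles by Proposition \ref{prop:linearization}. So $\tG$ is an equivalence onto the category of all sheaves of $C^\infty_M$-modules. It remains to take global sections.
\end{proof}

\subsection{A Serre-Swan theorem for modules of finite type}

We now show that minimal charts make the Hadamard condition redundant. The following lemma extends to smooth sets the construction of linear charts in \cite[Section 1.3]{GMR}, and follows the same strategy.

\begin{lem}\label{lem:linearchart}
Let $E\to M$ be a bundle with minimal charts. Each $m\in M$ has a neighbourhood $O$ and a linear plot $\ell\colon O\times\R^n\to E$ through which every germ of a plot of $E|_O$ factors. In particular, $E$ is generated by sections, and $\Gamma(E)$ has finite type.
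\end{lem}

\begin{proof}
Take a chart $p\colon O\times B\to E$ that is minimal at $(m,0)$, where $p(m,0)=0_m$ and $B\subseteq\R^n$ is open. A plot of the fiber $E_m$ has values in $p(\{m\}\times B)$ on an open set. There it lifts uniquely to $B$, since local lifts exist and agree by minimality. So addition lifts to a smooth $B$-valued map near $(0,0)$, and scalar multiplication lifts to a smooth $B$-valued map $\mu(y,u)$ near $\R\times\{0\}$.

The derivative of the lifted addition at $(0,0)$ is the addition of $\R^n$. By distributivity, $A(y)\coloneqq D_u\mu(y,0)$ is therefore additive in $y$. It is smooth and $A(1)$ is the identity, so $A(y)=y\cdot\mathrm{id}$. Hence the map $\delta(u)\coloneqq\partial_y\mu(0,u)$ has derivative $A'(0)=\mathrm{id}$ at $u=0$. We can thus choose $u_1,\dots,u_n$ near $0$ such that the $\delta(u_i)$ form a basis of $\R^n$.

Let $\ell$ be the linear plot of the sections $s_i(x)\coloneqq p(x,u_i)$. Lift it along $p$ to a germ $\lambda$ fixing $(m,0)$. Then $\lambda$ covers the identity of $M$, and $\lambda(m,y\mathbf e_i)=(m,\mu(y,u_i))$. So $\lambda$ is a local diffeomorphism. After shrinking $O$, the plot $\ell$ is therefore a chart on a neighbourhood of $O\times\{0\}$.

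Finally, let $c\colon(W,w_0)\to E|_O$ be a germ. The plot $y\,c(w)$ has value zero at $(w_0,0)$, so it factors through $\ell$ near that point. Set $y$ equal to a small nonzero constant, and divide by it.
\end{proof}

\begin{lem}\label{lem:hascharts}
If $\Q$ is locally finitely generated, then $\E(\Q)$ has minimal charts and $\kappa\E(\Q)$ is a VB-tepui.
\end{lem}

\begin{proof}
Fix $m$, and choose sections $s_1,\dots,s_n$ that give a basis of $\Q_m/I_m\Q_m$. By Nakayama's lemma they generate $\Q_m$, and hence they generate $\Q$ on a neighbourhood $O$ of $m$. Their linear plot $\ell$ is bijective on points over $m$.

To see that $\ell$ is a chart, let $c=\ell(b,a)$ be a germ at $w$ with value $\ell(x,v)$. Then $\sum_i(a_i(w)-v_i)s_i\in I_x\Q_x$, so this sum equals $\sum_ih_is_i$ with $h_i(x)=0$. Thus $k\coloneqq a(w)-v-h$ is a relation among the $s_i$, and $(b,a-k\circ b)$ is a lift of $c$ with value $(x,v)$.

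The same plots are minimal charts of $\kappa\E(\Q)$. They show that its fibers are Euclidean spaces and that its projection is a local subduction. Charts are open maps for the D-topology, and countably many of them cover $\kappa\E(\Q)$, so this space is second-countable.
\end{proof}

\begin{thm}\label{thm:finite}
Every bundle with minimal charts is Hadamard. The functor $\Gamma$ is an equivalence from the category of laminar bundles over $M$ with minimal charts to the category of finite type global $C^\infty(M)$-modules.
\end{thm}

\begin{proof}
The first claim follows from Lemmas \ref{lem:linearchart} and \ref{lem:generated}. By Lemmas \ref{lem:linearchart} and \ref{lem:hascharts}, the equivalence of Theorem \ref{thm:main} matches the two subcategories.
\end{proof}

\subsection{A Serre-Swan theorem for fiber-determined modules}

\begin{thm}\label{thm:diffeological}
The functor $\Gamma$ is an equivalence from the category of weakly laminar Hadamard diffeological bundles over $M$ to the category of global fiber-determined $C^\infty(M)$-modules. Under it, the VB-tepui correspond exactly to the modules of finite type.
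\end{thm}

\begin{proof}
If $E$ is diffeological, then $\Gamma(E)$ is fiber-determined, because elements of $I_m\Gamma(E)$ vanish at $m$. For any sheaf $\Q$, the morphism $\Q\to\tG(\kappa\E(\Q))$ is surjective on stalks. The global sections of its kernel are the elements of $\bigcap_mI_m\Q(M)$. A sheaf of $C^\infty_M$-modules with no nonzero global sections is zero. So this morphism is an isomorphism when $\Q(M)$ is fiber-determined. Together with Propositions \ref{prop:easy} and \ref{prop:linearization}, this shows that $\tG$ and $\kappa\E$ give mutually inverse equivalences.

A VB-tepui is Hadamard and satisfies (L1) and (L3), by Lemmas \ref{lem:linearchart} and \ref{lem:generated}. Let $p,f,g$ be as in (L2) with $\varphi pf$ constant. Factor $p=p'j$ through a chart that is minimal at $j(u)$. Then $jf=jg$, so the zero foliation suffices. Hence VB-tepui are weakly laminar. The last claim now follows from Lemmas \ref{lem:linearchart} and \ref{lem:hascharts}.
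\end{proof}

\begin{rk}
A singular VB-tepui $E$ is usually not laminar. It is the concretization of the laminar bundle $\E(\tG(E))$, which has the same points and the same sections.
\end{rk}

\subsection{The Hadamard condition cannot be omitted}

In view of Theorem \ref{thm:finite}, one might hope to describe the bundles $\E(\Q)$ by their underlying fibrations in all cases. This is impossible.

\begin{thm}\label{thm:sharp}
There are diffeological bundles $A$ and $B$ over $\R$ that are isomorphic as fibrations, such that $A$ is laminar and Hadamard, while $B$ is not Hadamard.

Consequently, consider any class of bundles over $\R$ that is defined by a property of the underlying fibration. If it contains all the bundles of Theorem \ref{thm:main}, or all those of Theorem \ref{thm:diffeological}, then $\Gamma$ is not fully faithful on it.
\end{thm}

\begin{proof}
For $b\colon W\to\R$, let $A(b)$ consist of the smooth functions $g$ on $\{b\neq0\}$ with the following property. Each point of $W$ has a coordinate neighbourhood on which, for some $k\geq1$ and some constants $C_\nu$,
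\begin{equation}\label{eq:growth}
|\partial^\nu g|\leq\exp\bigl(C_\nu|b|^{-k}\bigr)\qquad\text{for all multi-indices }\nu.
\end{equation}
Let $B(b)\subseteq A(b)$ consist of those $g$ that, in addition, locally satisfy $|g|\leq C|b|^{-k}$ for some $C$ and $k$. These conditions are local. They are preserved by sums, by multiplication with smooth functions on $W$, and by precomposition. So $A$ and $B$ are diffeological bundles, with fiber $0$ at the origin and fiber $\R$ elsewhere.

\emph{The bundle $A$ is laminar and Hadamard.} Put $\theta_n(x)\coloneqq\exp(-x^{-2n})$ for $n\geq1$. The ratio $\theta_{n+1}/\theta_n$ extends by zero to a smooth function on $\R$. Let $\Q$ be the colimit of the sequence $C^\infty_\R\to C^\infty_\R\to\cdots$ whose $n$-th map is multiplication by this ratio. A germ of a plot of $\E(\Q)$ over $b$ is represented by a germ of a function $a$ at some stage $n$. Sending it to $a/\theta_n(b)$ defines a morphism $\E(\Q)\to A$.

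This morphism is injective: if $a$ vanishes on $\{b\neq0\}$, then $a$ becomes zero at the next stage. For surjectivity, let $g$ satisfy \eqref{eq:growth}, and take $2n>k$. Every derivative of $g\,\theta_n(b)$ is locally $O(b^2)$, so $g\,\theta_n(b)$ extends by zero to a smooth function $a$. Thus $A\cong\E(\Q)$, and Proposition \ref{prop:easy} applies.

\emph{The two fibrations are isomorphic.} If $g\in B(b)$, then $\sinh g$ and $\cosh g$ are locally bounded by $\exp(C|b|^{-k})$. By the chain rule, $\sinh g\in A(b)$. Conversely, let $g\in A(b)$. All derivatives of $\arsinh$ of positive order are bounded, so $\arsinh g\in A(b)$. Moreover, $|\arsinh g|\leq\log(1+2|g|)\leq C|b|^{-k}$ locally, so $\arsinh g\in B(b)$. Therefore $\sinh\colon B\to A$ is an isomorphism of fibrations.

\emph{The bundle $B$ is not Hadamard.} The function $c(x,t)\coloneqq\arsinh\bigl(t\,e^{1/x^2}\bigr)$ is a plot of $B$ over $b(x,t)=x$, and it vanishes at $t=0$. Suppose that $c=t\,r$ near the origin, for a plot $r$ of $B$. Then $r(x,0)=\partial_tc(x,0)=e^{1/x^2}$ for small $x\neq0$. This violates the polynomial bound.

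A class as in the statement contains $A$, and hence $B$. It also contains one of $\E(\tG(B))$ and $\kappa\E(\tG(B))$. Both have the same module of sections as $B$. Both are Hadamard, so neither is isomorphic to $B$.
\end{proof}

\section{Tensor products, base change and algebroids}\label{sec:pullbacks}

\subsection{Tensor products and base change}

The tensor product $E\otimes E'$ of two bundles is the sheafification of $b\mapsto E(b)\otimes_{C^\infty(W)}E'(b)$. The pullback along $\pi\colon P\to M$ is the fiber product, so that $(\pi^*E)(b)=E(\pi b)$.

\begin{prop}\label{prop:tensor}
Let $E$ and $E'$ be laminar Hadamard bundles over $M$, and let $\pi\colon P\to M$ be smooth. Then $E\otimes E'$ and $\pi^*E$ are laminar and Hadamard, and the natural morphisms
\[
\tG(E)\otimes_{C^\infty_M}\tG(E')\to\tG(E\otimes E'),\qquad \pi^*\tG(E)\to\tG(\pi^*E)
\]
are isomorphisms. Thus $\Gamma(E\otimes E')$ is the global hull of $\Gamma(E)\otimes_{C^\infty(M)}\Gamma(E')$, and $\Gamma(\pi^*E)$ is the global hull of $C^\infty(P)\otimes_{C^\infty(M)}\Gamma(E)$. No hull is needed when $M$, respectively $P$, is compact.
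\end{prop}

\begin{proof}
By Theorem \ref{thm:main}, we may take $E=\E(\Q)$ and $E'=\E(\Q')$. Pullback of sheaves commutes with tensor products, and $(\pi b)^*=b^*\pi^*$. Hence $E\otimes E'=\E(\Q\otimes\Q')$ and $\pi^*E=\E(\pi^*\Q)$. The statements about modules follow because localization commutes with both operations.
\end{proof}

For VB-tepui, the corresponding formulas hold only after dividing out the invisible elements \cite[Sections 2.3 and 2.4]{GMR}. Those elements are lost in the passage from $\E(\Q)$ to $\kappa\E(\Q)$.

\subsection{Pullbacks of algebroids}

A \emph{laminar algebroid} is a laminar Hadamard bundle $A\to M$ with a morphism $\rho\colon A\to TM$ and a Lie bracket on $\tG(A)$, such that the Leibniz identity holds and $\rho$ preserves brackets. By Theorem \ref{thm:main}, laminar algebroids are equivalent to sheaves of Lie-Rinehart algebras over $C^\infty_M$.

Let $\mathcal A$ be such a sheaf, and let $\pi\colon P\to M$ be smooth. The sheaf $\pi^{!!}\mathcal A\coloneqq\mathfrak X_P\times_{\pi^*\mathfrak X_M}\pi^*\mathcal A$ is again a sheaf of Lie-Rinehart algebras, with the bracket of Higgins and Mackenzie \cite{HM}; see \cite{Vil} and \cite[Section 3.2]{GMR} for this generality. The last reference observes that for a tepui algebroid, this bracket need not descend to the sections of the geometric pullback. That obstruction is absent here.

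\begin{cor}\label{cor:algebroid}
Let $A\to M$ be a laminar algebroid, and let $\pi\colon P\to M$ satisfy $T\pi(T_zP)+\rho(A_{\pi(z)})=T_{\pi(z)}M$ for all $z\in P$. Then $TP\times_{TM}A$ is a laminar algebroid over $P$, with sheaf of sections $\pi^{!!}\tG(A)$.
\end{cor}

\begin{proof}
Put $\mathcal A\coloneqq\tG(A)$. The sheaf $\pi^{!!}\mathcal A$ is the kernel of
\[
T\pi-\pi^*\rho\colon\mathfrak X_P\oplus\pi^*\mathcal A\to\pi^*\mathfrak X_M.
\]
The target is locally free of finite rank, and the morphism is onto in each fiber. So it is surjective and locally split. Its kernel therefore commutes with pullback along every plot of $P$. By Proposition \ref{prop:tensor}, $\E(\pi^{!!}\mathcal A)$ is then the kernel of $TP\oplus\pi^*A\to\pi^*TM$, which is $TP\times_{TM}A$.
\end{proof}

\end{document}
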